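\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\FS}{\mathcal{FS}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
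\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\T}{T}

\title[A finitely presented residually finite simple torsion group]{An infinite finitely presented torsion group that is residually finite simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct an infinite finitely presented torsion group that is residually finite simple. The group has property $(\T)$ and is a subdirect product of groups $\PSL_n(\F_7)$. This solves the finitely presented form of a problem of Olshanskii and Osin, whose finitely generated form was solved by Schesler.
\end{abstract}
\maketitle

\section{Introduction}

Write $\FS$ for the class of finite simple groups, and call a group \emph{residually $\FS$} if each of its non-trivial elements survives in a quotient that lies in $\FS$. Olshanskii and Osin~\cite[Problem 3.4]{OO} asked whether an infinite finitely generated torsion group can have this property. They had observed that such groups exist if all hyperbolic groups are residually finite, a hypothesis to which a counterexample has since been given~\cite{OAhyp}. Schesler~\cite{Sch} answered their question by embedding an arbitrary finitely generated residually finite torsion group in one that is residually $\FS$.

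At that time no infinite finitely presented torsion group was known. Such a group was constructed by OpenAI in 2026~\cite{OA1}. It has property $(\T)$ and is residually finite~\cite{OA2}. This leads to the finitely presented form of the question.

\begin{problem}\label{prob}
Can an infinite finitely presented torsion group be residually $\FS$?
\end{problem}

Neither construction decides this. The group of~\cite{OA1,OA2} is virtually a $2$-group, so it has only finitely many finite simple quotients. To our knowledge, no finitely presented torsion group with infinitely many finite simple quotients has been found before. Such quotients must have unbounded rank, see~\cite[Theorem 16.4.2]{LS} and the discussion in~\cite{Sch}. In~\cite{Sch} they are created by adjoining a sequence of transpositions. The conjugates of this new element satisfy infinitely many commutation relations, and the method offers no way of deducing these from finitely many. We show that the answer is nevertheless positive.

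\begin{theorem}\label{thm:intro}
There is an infinite finitely presented torsion group $\Gamma$ with property $(\T)$ that is residually $\FS$. More precisely, there are epimorphisms $\Gamma\to\PSL_{n_k}(\F_7)$, $k\in\N$, such that each non-trivial element of $\Gamma$ lies in only finitely many of their kernels.
\end{theorem}

The group is obtained as follows. For a suitable graded $\F_2$-algebra $A$ we let the elementary group $P=\E_5(A)$ act on $M=A^5$, and we pass twice to the elementary group of a group ring:
\[
H=\E_5(\F_3[M]),\qquad \Lambda=\E_5(\F_7[H]),\qquad \Gamma=\Lambda\rtimes P.
\]
The group $\Lambda$ is locally finite, and the simple quotients come from irreducible representations of $H$ whose tensor factors are permuted by $P$. Two things are needed to present $\Gamma$ finitely. The first is a class of equivariant presentations that is closed under forming group rings and Steinberg groups (Section~\ref{sec:tame}). The second is a finite presentation of the matrix group $P$ itself. The group in~\cite{OA1} is a Steinberg group, and the central subgroup $K_2(A)$ of $\St_5(A)$ dies in every non-abelian simple quotient. We therefore construct a nil algebra whose $K_2$ is finite (Sections~\ref{sec:algebra} and~\ref{sec:K2}).

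These two sections owe much to~\cite{OA1,OA2}, although no result of those papers is assumed. The hierarchy of rewriting systems, which goes back to the fixed point tilings of~\cite{DRS}, and the cancellation by permuting the colours of a palette are from~\cite{OA1}. Phases of long words and the two evaluations of Weibel's transfer~\cite{Wei87} are used in~\cite{OA2} to prove residual finiteness. What we add is a hierarchy in which, for every large $m$, words of length $m$ have phases modulo numbers much larger than $m$, together with the quantitative argument that makes $K_2$ finite.

\section{Constructing a nil algebra}\label{sec:algebra}

\subsection{Systems}

A \emph{system} $\cS$ consists of a finite alphabet $\Sigma$ with $|\Sigma|\ge2$, a set of \emph{forbidden pairs} in $\Sigma^2$, and a symmetric set of \emph{moves} $aa'\leftrightarrow cc'$ between elements of $\Sigma^2$. Let $A(\cS)$ be the quotient of the free unital algebra $\F_2\langle\Sigma\rangle$ in which forbidden pairs are zero and moves are equalities. It is graded by word length. Two words are \emph{equivalent} if they are connected by moves. A word is zero in $A(\cS)$ exactly if it is equivalent to a word containing a forbidden pair, and the classes of non-zero words form a basis.

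\begin{definition}
Let $\cS$ be a system and $A=A(\cS)$.
\begin{enumerate}
\item $\cS$ satisfies $\Nil(n,D)$ if, for every commutative $\F_2$-algebra $K$, every $n\times n$ matrix with entries in $K\otimes(A_1\oplus\dots\oplus A_D)$ is nilpotent.
\item An \emph{$(m,Q)$-phase} on $\cS$ is a map $\varphi$ from the classes of non-zero words of length at least $m$ to $\Z/Q$ such that $\varphi(w)=\varphi(uwv)+|u|$ whenever $uwv\neq0$ and $|w|\ge m$.
\end{enumerate}
\end{definition}

A matrix of degree one will be written as $X=\sum_{a\in\Sigma}\theta(a)a$ with $\theta(a)\in\Mat_n(K)$. Extending $\theta$ multiplicatively, we have $X^\ell=\sum_{|w|=\ell}\theta(w)w$.

\begin{lemma}\label{lem:linear}
$\Nil(n|\Sigma|^D,1)$ implies $\Nil(n,D)$.
\end{lemma}
\begin{proof}
Let $X=\sum_{1\le|w|\le D}C_w w$ with $C_w\in\Mat_n(K)$. Define a block matrix $Y$ over $K[t]\otimes A_1$, indexed by the words of length less than $D$, as follows. Its $(u,ua)$-block is $a\cdot1_n$, its $(u,\emptyset)$-block is $\sum_a tC_{ua}a$, and all other blocks vanish. The $(\emptyset,\emptyset)$-block of $Y^\ell$ is the component of degree $\ell$ of $\sum_jt^jX^j$. If $Y^{\ell_0}=0$, then no power of $X$ has a component of degree $\ell\ge\ell_0$, and so $X^{\ell_0}=0$.
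\end{proof}

The \emph{product} $\cS\times\cS'$ of two systems has the product alphabet. A pair is forbidden if one of its components is, and a move is a move in one component that leaves the other unchanged. Thus $A(\cS\times\cS')=\bigoplus_dA(\cS)_d\otimes A(\cS')_d$, and a phase on either factor gives one on the product.

\subsection{Clocks and palettes}

Let $q\ge100$. The system $\cC_q$ has alphabet $\Z/q$ and no moves, and $ii'$ is forbidden unless $i'=i+1$.

The letters of the system $\cP_q$ are the tuples $(i,\mu,\tau,y)$ with $i\in\Z/q$, $\mu\in\{0,1\}$, $\tau\in\{\triangleright,\triangleleft\}\cup\Z/q$ and a \emph{colour} $y\in\{1,\dots,q^2\}$, subject to three conditions. If $i=0$ then $\tau\ne\triangleleft$. If $i=q-1$ then $\tau\neq\triangleright$. If $\tau\in\Z/q$, in which case $\tau$ is called a \emph{token}, then $\mu=1$ exactly when $\tau=0$. A letter with $i=0$ and $\mu=1$ is a \emph{wall}. A pair $(i,\mu,\tau,y)(i',\mu',\tau',y')$ is forbidden unless all of the following hold:
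\begin{enumerate}
\item $i'=i+1$;
\item if $i'\ne0$, then $\mu'=\mu$ and $(\tau,\tau')$ is $(\triangleright,\triangleright)$, $(\triangleright,j)$, $(j,\triangleleft)$ or $(\triangleleft,\triangleleft)$, where $j$ is a token;
\item if $i'=0$ and $\tau,\tau'$ are tokens, then $\tau'=\tau+1$;
\item if the second letter is not a wall, then $y\neq y'$.
\end{enumerate}
There are two kinds of moves on pairs that satisfy (1) and (2). If $i'\ne0$, we may change $(\tau,\tau')$ from $(j,\triangleleft)$ to $(\triangleright,j)$ or back. If the second letter is not a wall, we may swap $y$ and $y'$.

Consider a non-zero word. Each \emph{segment}, that is, each subword in which $i$ runs once from $0$ to $q-1$, contains exactly one token. The token can be moved to either end of the segment, so consecutive segments have consecutive tokens. In $q$ consecutive segments with tokens $0,\dots,q-1$ only the first letter is a wall. Their colours can therefore be permuted at will, and are pairwise distinct by (4). We call such a word of length $q^2$ a \emph{palette}. All palettes represent the same element $\pi$. All powers of $\pi$ are non-zero, because concatenations of palettes contain no forbidden pair and are closed under moves. A non-zero word of length at least $2q^2$ is uniquely of the form $uw_1\dots w_jv$ with palettes $w_1,\dots,w_j$, where $j\ge1$ and $|u|,|v|<q^2$.

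Both $\cC_q$ and $\cP_q$ thus have non-zero words of every length. Both have a $(1,q)$-phase, given by the entry $i$ of the first letter.

\begin{lemma}\label{lem:palette}
Let $\cS$ be a system with alphabet $\Sigma$.
\begin{enumerate}[label=(\alph*)]
\item If $\cS$ satisfies $\Nil(qn,1)$, then $\cS\times\cC_q$ satisfies $\Nil(n,1)$.
\item If $\cS$ satisfies $\Nil(n,q^2)$, then $\cS\times\cP_q$ satisfies $\Nil(n,1)$.
\item If $q\ge100n^2|\Sigma|^2$, then $\cS\times\cP_q$ satisfies $\Nil(n,2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $X=\sum_iX_i\otimes i$. The coefficients $X_iX_{i+1}\cdots X_{i+\ell-1}$ of $X^\ell$ are blocks of the $\ell$-th power of the matrix with $(i,i+1)$-blocks $X_i$, which is nilpotent.

(b) The sum of $\theta(w)w$ over all words $w$ whose second component is a palette is $Y\otimes\pi$, where $Y$ has degree $q^2$ and is therefore nilpotent. By the decomposition above, $X^\ell$ is a sum of terms $\theta(u)u\,(Y^j\otimes\pi^j)\,\theta(v)v$ with $j>\ell/q^2-2$.

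(c) Let $X=\sum_{1\le|w|\le2}C_ww$ and $j=2q^2$. Then $X^j$ is the sum of the terms $C_{w_1}\cdots C_{w_j}\,w_1\cdots w_j$ over all sequences $(w_1,\dots,w_j)$ with non-zero product. Group these sequences by their \emph{skeleton}, the sequence obtained by erasing all colours.

The skeleton locates the first palette. At least $q^2/2-1$ of the $w_i$ lie inside it, and at most $q$ of those contain a token. After erasing colours, the others take at most $20q|\Sigma|^2$ values. Hence $n^2+1$ of them agree up to colours. Choose their places depending on the skeleton only. The group $\Sym(n^2+1)$ permutes the words in these places. This only permutes colours within a palette, so it preserves the skeleton and the class of the product. The action is free since the colours are distinct. The total coefficient of an orbit is a value of a map
\[
(Z_0,\dots,Z_{n^2})\mapsto\sum_{\sigma}B_0Z_{\sigma(0)}B_1Z_{\sigma(1)}\cdots Z_{\sigma(n^2)}B_{n^2+1}
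\]
with fixed $B_i\in\Mat_n(K)$. This map is $K$-multilinear, and it is alternating because the characteristic is $2$. As $\Mat_n(K)$ is free of rank $n^2$, the map is zero.
\end{proof}

\subsection{Simulating a system}

Let $L>2b$. We consider a deterministic Turing machine $\cT$ with tape alphabet $\Delta\supseteq\{0,1\}$ on the cells $0,\dots,2L-1$. It moves by one cell in each step, and it can see which, if any, of the cells $0,b,2b,L,L+b,L+2b,2L-1$ it is scanning. The \emph{bit} of a symbol is $1$ for the symbol $1$ and $0$ for all others. The first $b$ bits of a string in $\Delta^L$ are its \emph{value}, and the next $b$ bits are its \emph{guess}.

\begin{definition}
Let $\cS'$ be a system with alphabet $\{0,1\}^b$. We say that $\cT$ \emph{checks} $\cS'$ if, started at cell $L-1$ on any two strings with values $a,a'$ and guesses $c,c'$, it halts within $L^2$ steps without leaving the tape, in the following way. If $aa'$ is forbidden, it rejects. Otherwise it accepts at cell $L-1$. It then leaves strings with values $c,c'$ if $aa'\leftrightarrow cc'$ is a move, and with values $a,a'$ if not.
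\end{definition}

For any $\cT$ we define a system $\Sim(\cT,b,L)$. A letter consists of a symbol from $\Delta$ and one of the following labels:
\begin{itemize}
\item $\lambda_i$ or $\rho_i$, where $0\le i\le2L-2$;
\item a \emph{short head} $(i,j)$, where $i,j\ge0$ and $i+j=L-1$;
\item a \emph{long head} $(i,j)$, where $i,j\ge0$ and $i+j=2L-1$, together with a state of $\cT$ and a time $t\in\{0,\dots,L^2\}$.
\end{itemize}
A \emph{unit} is a word with labels $\lambda_0\dots\lambda_{i-1}(i,j)\rho_{j-1}\dots\rho_0$. It is short or long according to its head, and a long unit is a configuration of $\cT$ with a time. A long head is \emph{final} if its state is accepting and $i=L-1$. It is \emph{active} if its state is not halting, $t<L^2$, and the next step does not leave the tape. Otherwise it is \emph{failed}.

A pair is forbidden if it contains a failed head or does not occur in any concatenation of units. The moves are the following and their inverses.
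\begin{enumerate}[label=(M\arabic*)]
\item A pair inside a short unit that contains the head may be replaced by any other such pair in the same two cells, provided that bits in the cells $0,\dots,b-1$ are kept.
\item An active head and the letter to which it is about to move may be replaced by the result of one step of $\cT$, with the time increased by one.
\item The labels $(L-1,0)(0,L-1)$ may be replaced by $(L-1,L)\rho_{L-1}$, keeping both symbols, where the long head is either final or in the initial state at time $0$.
\end{enumerate}

\begin{lemma}\label{lem:sim}
Suppose that $\cT$ checks $\cS'$, and let $\cS=\Sim(\cT,b,L)$.
\begin{enumerate}[label=(\alph*)]
\item If $\cS'$ has a non-zero word of length $\ell$, then $\cS$ has one of length $L\ell$.
\item If $\cS'$ satisfies $\Nil(n,2)$, then $\cS$ satisfies $\Nil(n,1)$.
\item If $\cS'$ has an $(m,Q)$-phase, then $\cS$ has an $((m+4)L,LQ)$-phase.
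\end{enumerate}
\end{lemma}
\begin{proof}
The value of a short unit is the value of its string of symbols. Given a long unit, apply (M2) forwards until the head is failed or final. In the first case its value is $0\in A(\cS')$. In the second case its value is the two-letter word formed by the values of the two halves of the tape.

By (M1), all short units of value $a$ represent the same element $\eta(a)\in A(\cS)$. Choosing suitable guesses and applying (M3) and (M2), we see that $\eta$ respects the relations of $\cS'$. So it extends to a homomorphism $A(\cS')\to A(\cS)$, and every unit represents the image of its value.

(a) A move takes a concatenation of units to a concatenation of units. It preserves the product of their values in $A(\cS')$. For (M3) with an initial head this is because $\cT$ checks $\cS'$, and for the other moves it holds by the definition of the value. If this product is non-zero, then no failed head, and hence no forbidden pair, can ever appear.

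(b) A word without forbidden pairs is a subword of a concatenation of units, and the first and last letters of units are recognised by their labels. A non-zero word of length at least $4L$ is therefore uniquely of the form
\begin{equation}\label{eq:units}
w=uU_1\dots U_jv,
\end{equation}
where the $U_i$ are units, $u$ is a proper suffix of a unit and $v$ is a proper prefix of a unit. The matrix $Y=\sum_U\theta(U)U$, summed over all units, is the $\eta$-image of a matrix with entries of degrees $1$ and $2$, so it is nilpotent. Now $X^\ell$ is a sum of homogeneous components of the matrices $\theta(u)u\,Y^j\,\theta(v)v$ with $j>\ell/2L-2$.

(c) Let $w\ne0$ have length at least $(m+4)L$, and let $w'$ be the concatenation of the values of the $U_i$ in~\eqref{eq:units}. Then $w'\neq0$ and $|w'|\ge m$. If $\varphi'$ is the given phase, put
\[
\varphi(w)=L\varphi'(w')-|u|\in\Z/LQ.
\]
The units of a subword of $w$ are consecutive units of $w$, so the subword rule for $\varphi$ follows from that for $\varphi'$.

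It remains to see that moves preserve $\varphi$. A move inside $U_1\dots U_j$ preserves $u$ and the class of $w'$. Any other move that changes $w'$ or $|u|$ is of type (M3), and merges a short unit into $u$ or $v$ or splits one off. At the right end this removes or adds a last letter of $w'$. At the left end it removes or adds a first letter of $w'$ and changes $|u|$ by $L$ or $-L$, respectively. In all cases $\varphi$ is unchanged.
\end{proof}

\subsection{The hierarchy}

\begin{proposition}\label{prop:algebra}
There is a system whose algebra $A$ has the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item $A$ is infinite-dimensional.
\item Every square matrix over $A_{\ge1}$ is nilpotent.
\item For every $m\ge10$ there are coprime integers $Q,Q'\ge16(m+1)$ such that the system has an $(m,Q)$-phase and an $(m,Q')$-phase.
\end{enumerate}
\end{proposition}
\begin{proof}
Say that a one-tape Turing machine $e$ \emph{describes} a system with alphabet $\{0,1\}^b$ \emph{in mode} $\epsilon\in\{0,1\}$ if, on the inputs $(\epsilon,a,a')$ and $(\epsilon,a,a',c,c')$, it decides whether $aa'$ is forbidden and whether $aa'\leftrightarrow cc'$ is a move. From $e$ and $\epsilon$ one can compute a machine $\cT_{e,\epsilon}$ that replaces all symbols by their bits, copies the values and guesses to the free part of the tape, runs $e$ on them, and then rejects or writes the required output. If $e$ describes $\cS'$ in mode $\epsilon$ within time $T\ge b$, then $\cT_{e,\epsilon}$ checks $\cS'$ as soon as $L\ge CT^2$, where $C$ depends only on $e$.

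For arbitrary $e$ and large $r$ put $q=6^{r^3}$ and
\[
\cS(e,r,0)=\Sim(\cT_{e,1},2^{4r},2^{r^2})\times\cP_q,\qquad
\cS(e,r,1)=\Sim(\cT_{e,0},2^{4r},2^{r^2})\times\cC_q.
\]
For fixed $e$ the first factors have $2^{O(r^2)}$ letters and the second factors have $2^{O(r^3)}$. Writing all entries in binary, we encode the letters as strings of length $r^4$. We add the unused strings to the alphabet and forbid all pairs that contain one. This does not change the algebra in degrees at least $2$.

Deciding a rule of $\cS(e,r,\epsilon)$ takes some arithmetic with numbers of $O(r^3)$ bits and a look at the transition table of $\cT_{e,1-\epsilon}$. So a single algorithm, given $e$, $\epsilon$ and the letters, does this in time polynomial in $r$ for each fixed $e$. Kleene's recursion theorem yields a machine $e$ that prints its own code and then runs this algorithm. It describes $\cS(e,r,\epsilon)$ in mode $\epsilon$ for all large $r$, in time polynomial in $r$. Since $2^{r^2}$ outgrows every polynomial in $2^r$, there is $r_0$ such that for all $r\ge r_0$ the machine used in $\cS(e,r,\epsilon)$ checks $\cS(e,2^r,1-\epsilon)$. Take $r_0$ large and put
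\[
r_{k+1}=2^{r_k},\quad L_k=2^{r_k^2},\quad \ell_k=L_0\cdots L_{k-1},\quad \cS_k=\cS(e,r_k,k\bmod2),\quad A=A(\cS_0).
\]

Letters of $\cS_k$ are non-zero. By Lemma~\ref{lem:sim}(a), $\cS_0$ therefore has a non-zero word of length $\ell_k$. This proves (A1).

Lemmas~\ref{lem:linear}, \ref{lem:palette}(a),(b) and~\ref{lem:sim}(b) give integers $f_j$ such that, for every $n$, $\Nil(f_jn,2)$ for $\cS_{j+1}$ implies $\Nil(n,2)$ for $\cS_j$. They satisfy $\log f_j=O(r_j^4)$ for odd $j$ and $\log f_j=2^{O(r_j^3)}$ for even $j$. For large even $k$, Lemma~\ref{lem:palette}(c) shows that $\cS_k$ satisfies $\Nil(2^{r_k},2)$, while
\[
\sum_{j<k}\log f_j\le O(r_{k-1}^4)+k\,2^{O(r_{k-2}^3)}=o(r_k).
\]
Hence $\cS_0$ satisfies $\Nil(n,2)$ for all $n$, and (A2) follows from Lemma~\ref{lem:linear}.

The system $\cS_k$ has a $(2,6^{r_k^3})$-phase. By Lemma~\ref{lem:sim}(c), $\cS_0$ has a phase modulo $6^{r_k^3}$ on the words of length at least $2\ell_k+4(\ell_1+\dots+\ell_k)\le10\ell_k$. Given $m\ge10$, choose $k$ with $10\ell_k\le m<10\ell_{k+1}$. As $\ell_{k+1}\le2^{2r_k^2}$, the numbers $Q=2^{r_k^3}$ and $Q'=3^{r_k^3}$ satisfy (A3).
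\end{proof}

\section{Presenting the elementary group}\label{sec:K2}

From now on $A$ is the algebra of Proposition~\ref{prop:algebra}. We write $[x,y]=xyx^{-1}y^{-1}$. For a unital ring $R$, the Steinberg group $\St_n(R)$ has generators $x_{ij}(a)$, where $i\ne j$ and $a\in R$, and relations
\begin{gather*}
x_{ij}(a)x_{ij}(b)=x_{ij}(a+b),\qquad [x_{ij}(a),x_{jk}(b)]=x_{ik}(ab)\quad(i\neq k),\\
[x_{ij}(a),x_{kl}(b)]=1\quad(j\ne k,\ i\ne l).
\end{gather*}
It maps onto the group $\E_n(R)$ generated by the elementary matrices $e_{ij}(a)$. The kernel in the limit $n\to\infty$ is the abelian group $K_2(R)\le\St(R)$, which we write additively. We use the following classical facts.
\begin{enumerate}[label=(K\arabic*)]
\item A unital homomorphism $f\colon R\to\Mat_s(R')$ induces $f_*\colon K_2(R)\to K_2(R')$. This map depends only on the conjugacy class of $f$. If $f$ is block triangular, $f_*$ is the sum of the maps induced by the diagonal blocks. Moreover, $K_2$ vanishes on finite semisimple rings. See~\cite{Wei13}.
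\item Let $R$ have stable rank one, for instance be local or finite, and let $n\ge4$. Then $\GL_n(R)\cap\E(R)=\E_n(R)$ by~\cite{Vas}, and the kernel of $\St_n(R)\to\E_n(R)$ is central and maps isomorphically to $K_2(R)$ by~\cite{vdK,ST}. In particular $K_2(R)$ is finite if $R$ is, since a perfect central extension of a finite group is finite.
\item If $R$ is a finitely presented ring and $n\ge4$, then $\St_n(R)$ is finitely presented~\cite[Theorem 3]{KM}.
\end{enumerate}

\begin{notation}
Let $N_d$ be the kernel of $\St(A)\to\St(A/A_{\ge d})$. It is the normal closure of the $x_{ij}(a)$ with $a\in A_{\ge d}$. Let $C$ be the permutation matrix with entries $1$ at $(p,p+1)$ for $p\in\Z/Q$. We denote the homomorphism $A\to\Mat_Q(A)$ that sends a word $w$ to $wC^{|w|}$ by $\vartheta_Q$, and we put $T_Q=(\vartheta_Q)_*$.
\end{notation}

Part (b) of the next lemma is due to Weibel~\cite{Wei87}, see also~\cite{OA2}. We include a proof because it shares its main step with (a).

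\begin{lemma}\label{lem:vanish}
Let $z\in K_2(A)$. Then
\begin{enumerate}[label=(\alph*)]
\item $T_Qz\in N_d$ if $Q\ge2d$;
\item $T_Qz=0$ for all sufficiently large $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $s$ so that $z$ is a product of at most $s$ generators $x_{ij}(w)$, where $i,j\le s$ and $w$ is a word of length at most $s$. Then $T_Qz$ is obtained by replacing each of them by the \emph{layer} $\prod_{p\in\Z/Q}x_{(i,p),(j,p+|w|)}(w)$. Call any generator $x_{(i,p),(j,p+|w|)}(w)$ with $i,j\le s$ a \emph{forward generator} of degree $|w|$ at $p$.

We consider two kinds of groups. The first is the subgroup of $\St(A/A_{\ge d})$ generated by the forward generators of degree less than $d$, where $Q\ge2d$. The second, for a proper arc $I\subset\Z/Q$, is the subgroup $G_I\le\St(A)$ generated by the forward generators with $p,p+1,\dots,p+|w|\in I$. In both cases the degrees are bounded, and a generator $x_{\alpha\beta}$ of positive degree never meets a generator $x_{\beta\alpha}$. Its commutator with another generator is thus trivial, or a generator whose degree is the sum of the two degrees.

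Every element can therefore be collected as $g_0g_1g_2\cdots$, where $g_0$ comes from $\St(\F_2)$ and $g_t$, for $t\ge1$, is a product of distinct non-trivial generators of degree $t$. Suppose its matrix is trivial. Then $g_0=1$ since $K_2(\F_2)=0$, and comparing degrees shows successively that $g_1,g_2,\dots$ are empty. So both kinds of groups inject into the matrix group. This proves (a).

For (b) let $I_0$ be an arc with $\lfloor Q/2\rfloor$ points. In the $t$-th layer select the factors at distance at most $2s(s-t)$ from $I_0$. A selected factor commutes with all unselected factors of the same or an earlier layer. Hence $T_Qz=h_1h_2$ with $h_i\in G_{I_i}$, where $I_1$ and $I_2$ are the $(2s^2+s)$-neighbourhoods of $I_0$ and of its complement. For large $Q$ these are proper arcs, and their intersection consists of two arcs $I',I''$ that occur in opposite orders in $I_1$ and $I_2$.

The image of $G_I$ consists of all invertible block triangular matrices supported on $I$ whose $(p,p+t)$-blocks are homogeneous of degree $t$. The common matrix of $h_1$ and $h_2^{-1}$ is therefore the matrix of some $h\in G_{I'}G_{I''}\subseteq G_{I_1}\cap G_{I_2}$. By injectivity, $h_1=h=h_2^{-1}$.
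\end{proof}

The next lemma is a version with a linear bound of the second evaluation in~\cite{OA2}. Our proof uses a factorisation of the kind familiar from excision~\cite{SW}.

\begin{lemma}\label{lem:multiple}
If there is an $(m,Q)$-phase $\varphi$, then $T_Qz=Qz$ for all $z\in K_2(A)\cap N_{8m}$.
\end{lemma}
\begin{proof}
We first note that $N_{8m}$ lies in the subgroup generated by the $x_{ij}(a)$ with $a\in A_{\ge4m}$. Indeed, let $a,b\in A_{\ge 4m}$ and $h\in\St(A)$. Write $x_{ij}(ab)=[x_{ik}(a),x_{kj}(b)]$ with an index $k$ that does not occur in $h$. Conjugation by $h$ turns $x_{ik}(a)$ into a product of elements $x_{lk}(a')$ with $a'\in Aa$, and similarly for $x_{kj}(b)$.

Let $W$ be the set of classes of non-zero words of length $m$, and let $\alpha$ be the row $(\sigma)_{\sigma\in W}$. Let $J$ be the set of columns $\beta=(\beta_\sigma)_{\sigma\in W}$ in which $\beta_\sigma$ is a sum of non-zero words $w$ with $|w|\ge m$ and $\varphi(w)=\varphi(\sigma)+m$. This is a graded right $A$-module, and a non-unital ring under $\beta*\beta'=\beta\alpha\beta'$. There are ring homomorphisms
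\[
f\colon J\to A,\ \beta\mapsto\alpha\beta,\qquad g\colon J\to\Mat_W(A),\ \beta\mapsto\beta\alpha,
\]
which we extend to the unital ring $J^+=\F_2\oplus J$. We have $J*\ker f=0$, and $f(J_{\ge d})=A_{\ge d+m}$ for $d\ge m$.

We claim that every element of $J_{\ge3m}\cap\ker f$ is a sum of products $\kappa*\beta$ with $\kappa\in\ker f$ and $\beta\in J$. Since the relations of $A$ are quadratic, the right module of all columns annihilated by $\alpha$ is generated in degree one. Our element is thus a sum of terms $\kappa a$, where $\kappa$ has degree $m$, $\alpha\kappa=0$ and $a\in A_{\ge2m}$. Deleting the words of the wrong phase is an $A$-linear projection of $(A_{\ge m})^W$ onto $J$ that does not change the product with $\alpha$. Applying it, we may assume $\kappa\in J$. Writing $a=f(\beta)$ proves the claim.

Lift $z$ to a product $\tilde z\in\St(J^+)$ of generators with entries in $J_{\ge3m}$. Its matrix is $1+Z$, where the entries of $Z$ lie in $J_{\ge3m}\cap\ker f$. As $J*\ker f=0$, this matrix is the product of the matrices $1+Z_{ij}E_{ij}$, with $E_{ij}$ the matrix units. By the claim it is a product of matrices
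\[
e_{ij}(\kappa)\qquad\text{and}\qquad[e_{ij}(\kappa),e_{ji}(\beta)]=1+(\kappa*\beta)E_{ii}
\]
with $\kappa\in\ker f$. The corresponding elements of $\St(J^+)$ are killed by $f$. Correcting $\tilde z$ by them, we obtain $\tilde z\in K_2(J^+)$ with $f_*\tilde z=z$. The identity
\[
\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}
\begin{pmatrix}0&0\\ \beta&\beta\alpha\end{pmatrix}
\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}^{-1}
=\begin{pmatrix}\alpha\beta&0\\ \beta&0\end{pmatrix}
\]
and (K1) show that $f_*=g_*$. So $z=g_*\tilde z$.

Finally consider $\vartheta_Q\circ g$, with rows and columns indexed by $W\times\Z/Q$. The $((\sigma,p),(\sigma',p'))$-entry of the image of $\beta$ is a sum of non-zero words $w\sigma'$, where $w$ occurs in $\beta_\sigma$ and $p'-p=|w|+m$. For such a word,
\[
\varphi(\sigma')=\varphi(w)+|w|=\varphi(\sigma)+p'-p.
\]
Sorting the indices by $p-\varphi(\sigma)$ thus exhibits $\vartheta_Q\circ g$ as the direct sum of $Q$ copies of $g$. Hence $T_Qz=Qg_*\tilde z=Qz$.
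\end{proof}

\begin{proposition}\label{prop:P}
The group $K_2(A)$ is finite, and $P=\E_5(A)$ is an infinite finitely presented torsion group.
\end{proposition}
\begin{proof}
Let $z\in K_2(A)\cap N_{8m}$ with $m\ge10$, and take $Q,Q'$ from (A3). By Lemmas~\ref{lem:multiple} and~\ref{lem:vanish}(a), both $Qz$ and $Q'z$ lie in $N_{8(m+1)}$, and hence so does $z$. By induction we may assume that $m$, and with it $Q$ and $Q'$, is as large as we like. Then Lemmas~\ref{lem:multiple} and~\ref{lem:vanish}(b) give $Qz=Q'z=0$, so $z=0$. Thus $K_2(A)$ embeds in the finite group $K_2(A/A_{\ge80})$.

The ring $A$ is local by (A2). So $P$ is finitely presented by (K2) and (K3), and it is infinite by (A1). Each element of $P$ has a power of the form $1+Z$ with $Z$ a matrix over $A_{\ge1}$, and $(1+Z)^{2^j}=1+Z^{2^j}=1$ for large $j$.
\end{proof}

\section{Extending the elementary group}\label{sec:tame}

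Let $M=A^5$, and let $\cU\subset M$ be the set of vectors whose reduction in $\F_2^5$ is non-zero. We call $u,v\in\cU$ \emph{independent} if their reductions differ. Gaussian elimination over the local ring $A$ shows that $P$ is transitive on $\cU$ and on the set of independent pairs. By (K2), the stabiliser of the first basis vector is $A^4\rtimes\E_4(A)$. It is generated by the finitely many $e_{ij}(a)$ with $j\neq1$ and $a$ a letter or $1$. We will use the following observation repeatedly:
\begin{equation}\label{eq:split}
\begin{gathered}
\text{for all $u,w\in\cU$ one can write $w=w'+w''$}\\
\text{with $u,w',w''$ pairwise independent.}
\end{gathered}
\end{equation}
It suffices to choose the reduction of $w'$ outside the span of those of $u$ and $w$.

\begin{definition}
Let $B$ be a group or a unital ring on which $P$ acts by automorphisms. We call $B$ \emph{tame} if there are $P$-equivariant maps $s_1,\dots,s_r\colon\cU\to B$ with the following properties.
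\begin{enumerate}
\item $B$ has a presentation with one generator $s_\alpha(u)$ for each pair $(\alpha,u)$ and with finitely many $P$-orbits of relations.
\item If $u,v$ are independent, then each $s_\alpha(u+v)$ lies in the subgroup, respectively subring, generated by the elements $s_\beta(u)$ and $s_\beta(v)$.
\end{enumerate}
\end{definition}

Finitely many $P$-fixed generators may be used as well. Such a generator can be replaced by a constant map on $\cU$, whose values at independent vectors are declared equal. Condition (2) will let commutation relations propagate, in the spirit of Baumslag's construction~\cite{Bau}.

\begin{lemma}\label{lem:tame}
\begin{enumerate}[label=(\alph*)]
\item If $B$ is a tame group, then $B\rtimes P$ is finitely presented.
\item If $B$ is a tame group and $p$ is a prime, then $\F_p[B]$ is a tame ring.
\item The additive group $M$ is tame.
\end{enumerate}
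\end{lemma}
\begin{proof}
(a) The semidirect product of the free group on $\{1,\dots,r\}\times\cU$ with $P$ arises from $P$ by adjoining $r$ generators that commute with a finitely generated stabiliser. It is thus finitely presented. Now add one relation from each orbit.

(b) Use the generators $s_\alpha(u)^{\pm1}$, the relations saying that they are mutually inverse, the relations of $B$, and $p=0$.

(c) Let $B$ have generators $[u]$, $u\in\cU$, and relations $[u]^2=1$ and $[u][v]=[u+v]$ for independent $u,v$. Generators with independent indices commute, so $B$ is abelian by~\eqref{eq:split}. Every product $[u_1][u_2][u_3]$ is a product of two generators. This is clear if two of the $u_i$ are independent. Otherwise write $u_1=w'+w''$ with $u_1,w',w''$ pairwise independent, and obtain
\[
[u_1][u_2][u_3]=[w'][w''+u_2][u_3]=[w'][w''+u_2+u_3].
\]
So every element of $B$ has length at most two, and the natural epimorphism $B\to M$ is injective.
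\end{proof}

To pass from rings back to groups we use a commutator calculus close to that of Krsti\'c and McCool~\cite{KM}. A \emph{family} in a group $G$ is a tuple $s=(s_{ij})$ of elements indexed by distinct $i,j\in\{1,\dots,5\}$. Families $s,t$ are \emph{compatible} if $[s_{ij},t_{kl}]=1$ whenever $j\ne k$ and $i\ne l$. Fix a family $\one$. We call $s$ a \emph{root family} if it is compatible with itself and with $\one$, and
\[
[s_{ij},\one_{jk}]=s_{ik}=[\one_{ij},s_{jk}]\qquad\text{for distinct }i,j,k.
\]
We put $(s+t)_{ij}=s_{ij}t_{ij}$, $(-s)_{ij}=s_{ij}^{-1}$ and $(st)_{ik}=[s_{ij},t_{jk}]$, where in the last formula $j$ is the least index outside $\{i,k\}$.

\begin{lemma}\label{lem:families}
Let $Y$ be a set of pairwise compatible root families that contains $\one$. Under these operations $Y$ generates an associative ring $\mathcal R$ with identity $\one$, which consists of pairwise compatible root families. A family that is compatible with all members of $Y$ is compatible with all members of $\mathcal R$. Moreover, $x_{ij}(s)\mapsto s_{ij}$ defines a homomorphism $\St_5(\mathcal R)\to G$.
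\end{lemma}
\begin{proof}
In every group,
\begin{equation}\label{eq:bilinear}
[xy,z]=x[y,z]x^{-1}[x,z],\qquad[x,yz]=[x,y]\,y[x,z]y^{-1}.
\end{equation}
Suppose that $x$ commutes with $z$, and that $[y,z]$ commutes with both $z$ and $[x,y]$. Then $x[y,z]x^{-1}=[[x,y]y,z]=[y,z]\,[[x,y],z]$, and so
\begin{equation}\label{eq:assoc}
[x,[y,z]]=[[x,y],z].
\end{equation}

Let $r,s,t$ be pairwise compatible root families and let $i,j,k,l$ be distinct. Applying~\eqref{eq:assoc} to $s_{ij},\one_{jl},t_{lk}$ gives $[s_{ij},t_{jk}]=[s_{il},t_{lk}]$. Thus $(st)_{ik}$ can be computed with any middle index.

Let $h$ be any family compatible with $s$ and $t$. It is clearly compatible with $s+t$ and $-s$. If $k\ne a$ and $i\ne b$, choose $j\notin\{i,k,a,b\}$. Then $h_{ab}$ commutes with $s_{ij}$ and $t_{jk}$, hence with $(st)_{ik}$. So $h$ is compatible with $st$ as well. Repeated use of this shows that $\one,r,s,t$ and their pairwise sums and products and their negatives are all compatible with each other and with themselves.

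We may now apply~\eqref{eq:assoc} to $r_{ij},s_{jk},t_{kl}$, and obtain
\[
[r_{ij},(st)_{jl}]=[(rs)_{ik},t_{kl}].
\]
The cases $r=\one$ and $t=\one$ show that products of compatible root families are root families. The general case is associativity. By compatibility, addition is commutative and the conjugations in~\eqref{eq:bilinear} have no effect when the commutators $[(r\pm s)_{ij},t_{jk}]$ and $[r_{ij},(s\pm t)_{jk}]$ are expanded. This gives the distributive laws and shows that sums and negatives are root families. All assertions follow by induction on the length of an expression in $Y$.
\end{proof}

\begin{proposition}\label{prop:steinberg}
If $R$ is a tame ring, then $\St_5(R)$ is a tame group.
\end{proposition}
\begin{proof}
Let $s=(s_1,\dots,s_r)$ witness that $R$ is tame. Since $P$ is transitive on independent pairs, there are non-commutative integer polynomials $F_\alpha$ with $s_\alpha(u+v)=F_\alpha(s(u),s(v))$ for all independent $u,v$. We fix a way of writing each polynomial in terms of the ring operations. Let $G$ be the group generated by the entries of families $\one$ and $y_\alpha(u)$, $u\in\cU$, subject to the following relations:
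\begin{enumerate}[label=(R\arabic*)]
\item all these families are root families, and $y_\alpha(u)$ is compatible with $y_\beta(v)$ if $u$ and $v$ are equal or independent;
\item $y_\alpha(u+v)=F_\alpha(y(u),y(v))$ for independent $u,v$;
\item the families $y_\alpha(u)$ satisfy the defining relations of $R$.
\end{enumerate}
These relations form finitely many $P$-orbits. There is an equivariant epimorphism $G\to\St_5(R)$ with $\one_{ij}\mapsto x_{ij}(1)$ and $y_\alpha(u)_{ij}\mapsto x_{ij}(s_\alpha(u))$.

Let $u,w\in\cU$ be arbitrary and write $w=w'+w''$ as in~\eqref{eq:split}. By (R1), Lemma~\ref{lem:families} applies to the set $Y$ formed by $\one$ and all $y_\gamma(w')$ and $y_\gamma(w'')$, and $y_\alpha(u)$ is compatible with each member of $Y$. By (R2) it is therefore compatible with $y_\beta(w)$.

So all the generating families are pairwise compatible, and they generate a ring $\mathcal R$. By (R3) there is a homomorphism $R\to\mathcal R$ with $s_\alpha(u)\mapsto y_\alpha(u)$. The composite $G\to\St_5(R)\to\St_5(\mathcal R)\to G$ is the identity. Hence $G\cong\St_5(R)$, and (R2) gives the second condition of tameness.
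\end{proof}

\begin{corollary}\label{cor:step}
Let $B$ be a tame locally finite group without elements of prime order $p$. Then $\E_5(\F_p[B])$ is a tame locally finite group.
\end{corollary}
\begin{proof}
By Maschke's theorem, $R=\F_p[B]$ is a directed union of finite semisimple rings. So $\E_5(R)$ is locally finite, and $\St_5(R)=\E_5(R)$ by (K1) and (K2). Now apply Lemma~\ref{lem:tame}(b) and Proposition~\ref{prop:steinberg}.
\end{proof}

\section{Producing simple quotients}

\subsection{The group}

Let $X=\Hom(M,\{\pm1\})$, with its profinite topology. Evaluating characters identifies $\F_3[M]$ with the ring of locally constant functions $X\to\F_3$. Hence $H=\E_5(\F_3[M])$ is the group of locally constant maps from $X$ to the simple group $S=\SL_5(\F_3)$. In particular $H$ is perfect. The order $|S|=2^9\cdot3^{10}\cdot5\cdot11^2\cdot13$ is prime to $7$. We define
\[
\Lambda=\E_5(\F_7[H]),\qquad\Gamma=\Lambda\rtimes P.
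\]

\begin{corollary}\label{cor:fp}
$\Gamma$ is an infinite finitely presented torsion group.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:tame}(c) and two applications of Corollary~\ref{cor:step}, the group $\Lambda$ is tame and locally finite. The claim follows from Lemma~\ref{lem:tame}(a) and Proposition~\ref{prop:P}.
\end{proof}

\subsection{The quotients}

The group $S$ acts faithfully and $2$-transitively on the $121$ points of the projective space of $\F_3^5$. Since $7\nmid|S|$, the permutation module over $\F_7$ is the sum of a trivial module and an absolutely irreducible module $V$ of dimension $120$. The character $\chi$ of the corresponding complex representation satisfies $|\chi(s)|<120$ for $s\neq1$. By the orthogonality relations, $\chi^N$ contains every irreducible character once $N$ is large. So $\F_7[S]$ acts faithfully on $V^{\otimes N}$ for all large $N$.

Let $X_k\subset X$ be the finite $P$-invariant set of characters that are trivial on $(A_{\ge k})^5$, and put
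\[
V_k=\bigotimes_{x\in X_k}V,\qquad n_k=5\dim V_k.
\]
The restriction map $H\to S^{X_k}$ is onto, so it induces a surjective homomorphism $\rho_k\colon\F_7[H]\to\End(V_k)$. Let $\pi_k$ be the action of $P$ on $V_k$ that permutes the factors. Then $\pi_k(g)\rho_k(r)\pi_k(g)^{-1}=\rho_k(g\cdot r)$, and we obtain a homomorphism
\[
\psi_k\colon\Gamma\to\GL(V_k^5),\qquad\lambda g\mapsto\rho_k(\lambda)\diag(\pi_k(g),\dots,\pi_k(g)).
\]

\begin{proposition}\label{prop:simple}
The image of $\psi_k$ is $\SL_{n_k}(\F_7)$. If $\gamma\in\Gamma$ is non-trivial, then $\psi_k(\gamma)$ is scalar for only finitely many $k$.
\end{proposition}
\begin{proof}
We have $\psi_k(\Lambda)=\E_5(\End(V_k))=\SL_{n_k}(\F_7)$. The flip on $V\otimes V$ has determinant $(-1)^{\binom{120}{2}}=1$, so $\psi_k(P)$ lies in this group too.

Suppose that $\psi_k(\lambda g)$ is a scalar $c_k$ for infinitely many $k$. Choose a finite subgroup $M_0\le M$ such that the entries of $\lambda$ lie in $\F_7[H_0]$, where $H_0\le H$ consists of the maps that are constant on the fibres of $X\to\Hom(M_0,\{\pm1\})$. For large $k$ every fibre meets $X_k$ in $|X_k|/|M_0|$ points, and this number tends to infinity by (A1).

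Let $Y_k\le\Sym(X_k)$ be the group of permutations that preserve each fibre. Acting on $V_k$, it commutes with $\rho_k(H_0)$, and hence with $\pi_k(g)=c_k\rho_k(\lambda_{11})^{-1}$. The group $\Sym(X_k)$ acts faithfully on $V_k$, and the centraliser of $Y_k$ in it is trivial once all fibres have at least three points. So $g$ acts trivially on $X_k$, and thus on $(A/A_{\ge k})^5$, for infinitely many $k$. This means that $g=1$.

Now $\F_7[H_0]$ is a tensor product of copies of $\F_7[S]$, one for each fibre, and each copy acts on its own large tensor power of $V$. So $\rho_k$ is injective on $\F_7[H_0]$ for large $k$, and $\lambda$ is a scalar $c\in\F_7^\times$. The augmentation maps $\lambda$ into $\SL_5(\F_7)$. Hence $c^5=1$, and $c=1$.
\end{proof}

\subsection{Property $(\T)$}

Let $R$ be a finitely generated unital ring. Ershov and Jaikin-Zapirain showed that $\E_5(R)$ has property $(\T)$, and that its Kazhdan constant with respect to the set of all elementary matrices is at least $1/8$, see~\cite[Theorem 1.1 and Section 6]{EJ}. Kassabov~\cite{Kas} showed that $(R^2\rtimes\E_2(R),R^2)$ has relative property $(\T)$. Since $M$ is a sum of three conjugates of $A^2$, it follows that $M\rtimes P$ has property $(\T)$.

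Our group rings are not finitely generated. For them we adapt the spectral argument of Burger~\cite{Bur} and Shalom~\cite{Sha}, with the size of a support in the role of a valuation.

\begin{lemma}\label{lem:T}
Let $B$ be a countable locally finite group with an action of $P$, and let $p$ be a prime. If $B$ is abelian or perfect and $B\rtimes P$ has property $(\T)$, then $G=\E_5(\F_p[B])\rtimes P$ has property $(\T)$.
\end{lemma}
\begin{proof}
For $h\in B$ put $\delta(h)=\diag(h,1,1,h^{-1},1)$ if $B$ is abelian, and $\delta(h)=\diag(h,1,1,1,1)$ if $B$ is perfect. By Whitehead's lemma, $\delta$ is an equivariant embedding into $\E_5(\F_p[B])$. So $D=\delta(B)\rtimes P$ is a subgroup of $G$ with property $(\T)$.

Consider a unitary representation of $G$ with almost invariant vectors, and let $0<\varepsilon<1$. Projecting to the $D$-invariant vectors, we find a $D$-invariant unit vector $\xi$ that is moved by at most $\varepsilon$ by each element of the finite group $\SL_5(\F_p)$. The implied constants below depend only on $p$.

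Let $B_0\le B$ be finite, and let $W$ be the group of all $e_{13}(r)e_{23}(r')$ with $r,r'\in\F_p[B_0]$. The characters of $W$ correspond to pairs $(x,y)$ of functions $B_0\to\F_p$. Let $\nu$ be the spectral measure of $\xi$ on these pairs. Since $\delta(B_0)$ fixes $\xi$, the measure $\nu$ is invariant under translating $x$ by $B_0$ while fixing $y$. The maps $(x,y)\mapsto(x+y,y)$ and $(x,y)\mapsto(x,x+y)$ are induced by elements of $\SL_5(\F_p)$, so they change the measure of any set by at most $2\varepsilon$.

Let $a$, $b$ and $c$ be the proportions of points of $B_0$ at which $x$, $y$ and both of them, respectively, are non-zero. For $h\in B_0$ the element $e_{13}(h)=\delta(h)e_{13}(1)\delta(h)^{-1}$ moves $\xi$ by at most $\varepsilon$. Its $\SL_5(\F_p)$-conjugate $e_{23}(h)$ moves $\xi$ by at most $3\varepsilon$. Therefore $\int a\,d\nu$ and $\int b\,d\nu$ are $O(\varepsilon^2)$. The average of $c$ over the translates of $x$ is $ab$, so Markov's inequality gives
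\[
\nu(x\ne0,\ c\ge a/2)\le2\int b\,d\nu=O(\varepsilon^2).
\]
If $c<a/2$, then $x+y$ is non-zero on a proportion of at least $a+b-2c>b$ of the points. Together with the symmetric argument this yields
\[
\nu(x\ne0)\le\nu(a>b)+O(\varepsilon),\qquad\nu(y\ne0)\le\nu(b>a)+O(\varepsilon).
\]
Adding these, we get $\nu(x\neq0)+\nu(y\ne0)\le\nu((x,y)\ne0)+O(\varepsilon)$. So the set where both $x$ and $y$ are non-zero has measure $O(\varepsilon)$. The two maps above send the sets $\{x=0\ne y\}$ and $\{y=0\neq x\}$ into it. Hence $\nu((x,y)\ne0)=O(\varepsilon)$, and all elements of $W$ move $\xi$ by $O(\sqrt\varepsilon)$.

Conjugating by $\SL_5(\F_p)$, we get the same bound for all elementary matrices over $\F_p[B_0]$. The Kazhdan constant $1/8$ extends it to all of $\E_5(\F_p[B_0])$. The bound does not depend on $B_0$, and $P$ fixes $\xi$, so it holds on all of $G$. For small $\varepsilon$, the point of least norm in the closed convex hull of $G\xi$ is a non-zero invariant vector.
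\end{proof}

It remains to put the pieces together.

\begin{theorem}
The group $\Gamma$ is an infinite finitely presented torsion group with property $(\T)$. The maps $\psi_k$ induce epimorphisms $\Gamma\to\PSL_{n_k}(\F_7)$, and each non-trivial element of $\Gamma$ lies in only finitely many of their kernels. In particular $\Gamma$ is residually $\FS$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:T} with $B=M$ and $p=3$ shows that $H\rtimes P$ has property $(\T)$. With $B=H$ and $p=7$ it then shows that $\Gamma$ has property $(\T)$. The other assertions are Corollary~\ref{cor:fp} and Proposition~\ref{prop:simple}.
\end{proof}

\end{document}
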